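# A short proof of the Parlier–Pournin bounds for modular flip-graphs of one-holed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bounds of Parlier and Pournin on the diameter of the modular flip-graph of a one-holed surface with $n$ boundary points. For the lower bound of order $5n/2$, we contract boundary edges in a fixed order. Each contraction removes at least two flips from a flip sequence, and if two in a row remove only two each, the next removes at least four. For the torus we also lower the upper bound from $23n/8+O(1)$ to $11n/4+9$.

## 1. Known results and what is new

Let $\Sigma_n$ be a compact oriented surface of genus $g\ge1$ with one boundary curve, $n\ge1$ labelled marked points on that curve, and no other marked points. The vertices of its *modular flip-graph* are its triangulations, up to orientation-preserving homeomorphisms that fix each marked point. Two are adjacent if they differ by a flip. Let $D_g(n)$ be the diameter of this graph.

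The main theorems of Parlier and Pournin [5] state that

$$\Big\lfloor \frac{5n}2\Big\rfloor-2\le D_g(n)\le\Big(4-\frac1{4g}\Big)n+K_g
\qquad\text{and}\qquad D_1(n)\le \frac{23}{8}n+8, \tag{1}$$

where $K_g$ depends only on $g$.

The lower bound is the hard part. Its proof in [5] splits into cases according to the arc created by a certain flip. In the main case it finds an ear in an intermediate triangulation, applies a lemma from [4], and analyses the flips near that ear.

Panda, Parlier and Pournin [3] gave a second proof, which covers more surfaces and adds $D_g(1)$ to the lower bound. It works with the same three boundary edges as ours. It contracts either the middle one or the two outer ones, again after a case analysis of the arc created. They also point out that the torus argument of [5] gives the constant $12$, not $8$. I know of no better bounds.

**Theorem 1.**

- **(a)** $D_g(n)\ge\lceil 5n/2\rceil+6g-7$ for $n\ge2$.
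- **(b)** $D_g(n)\le\big(4-\frac1{4g}\big)n+20g+D_g(1)$ for $n\ge1$.
- **(c)** $D_1(n)\le\min\{\,11n/4+9,\ 3n+7\,\}$ for $n\ge1$.

This implies all of (1), including the constant $8$. Indeed, the lower bound in (1) is $0$ for $n=1$, and $23n/8+8$ is the mean of the two bounds in (c). Section 6 also recovers the additional term $D_g(1)$ of [3].

The main simplification is in (a). We always contract the edge at the end of a zigzag, so one elementary lemma describes every step. Applying it three times replaces the separate case analyses, and no ear lemma is needed. In (b), a second fan replaces the procedure in [5] for moving and binding triangles. In (c) we keep that procedure, but move three triangles instead of four.

Several ingredients are borrowed. Contraction is due to Pournin [6], and the use of fans is classical [7]. The two zigzags, the observation behind Lemma 2(b), and the "hands" of Sections 4 and 5 come from [5]. Cutting one triangle out of a torus is dual to Chapuy's slicing of a vertex in a one-face map [1]. We prove what we use of these.

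An orientation-reversing homeomorphism can fix all marked points only if $n\le2$. Allowing such maps does not affect (1): distances can only decrease, and our lower bound for $n=2$ uses only the endpoints of arcs.

## 2. Two standard operations

An *edge* is a boundary segment between consecutive marked points. An *arc* is an interior arc. By Euler's formula, a triangulation has $n+6g-3$ arcs and $n+4g-2$ triangles. Since no marked point is interior, every arc borders two distinct triangles and can be flipped.

Any two triangulations are connected by flips [2], so $D_g(1)$ is finite. A path from $T$ to $T'$ in the modular flip-graph lifts to a flip sequence from $T$ to a homeomorphic copy of $T'$.

**Fanning.** Fix a corner of a triangulated polygon. If some diagonal misses this corner, then some triangle at the corner has a diagonal as its opposite side, and we flip that diagonal. We reach the *fan*, in which all diagonals meet the corner, after one flip for each diagonal that missed it.

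**Contraction.** Let $n\ge2$ and let $e$ be an edge. Delete the triangle on $e$ and glue its other two sides together, merging the ends of $e$. All other triangles survive, and they triangulate $\Sigma_{n-1}$.

A flip *touches* $e$ if $e$ is a side of its quadrilateral. Such a quadrilateral contracts to a triangle, so the flip disappears. Every other flip remains a flip. Thus **contracting $e$ shortens a flip sequence by the number of flips that touch $e$.**

## 3. The lower bound

Lift all triangulations to the universal cover, where arcs and triangles are determined by their vertices. Call an arc or triangle *present* if it belongs to the lifted triangulation.

Choose a boundary line of the cover and number its marked points consecutively by $\mathbb Z$, in either direction. Write $[i,j]=\{i,\dots,j\}$. We use three facts.

- Translation by $n$ preserves every lifted triangulation.
- An arc $(i,j)$ with $i<j$ cuts off a polygon with vertex set $[i,j]$. It is parallel to the boundary, so our homeomorphisms do not affect its presence.
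- The arc $(0,n)$ projects to a loop. Behind this loop lies a copy of $\Sigma_1$ whose only marked point is $0$.

The *apex* of an edge in the cover is the third vertex of the triangle on it. It need not lie on the chosen line. It *moves* exactly when a flip touches the edge.

**Lemma 2.** *Let $n\ge2$, and suppose the apex of $(0,1)$ starts at $n$.*

- **(a)** *It needs at least two moves to reach $[1-n,-1]$, and at least three to reach $1-n$.*
- **(b)** *If it reaches $-1$ in two moves, $n\to x\to-1$, then $x\in[2,n-1]$. The triangle $(0,x,n)$ is present just after the first move, and $(-1,0,x)$ is present just before the second.*

*Proof.* (a) The first move flips $(1,n)$ or $(0,n)$. In the first case the new apex lies in $[2,n-1]$. In the second case it belongs to a triangle behind the loop, so it is a lift of the marked point $0$. Neither position lies in $[1-n,-1]$.

By the symmetry $i\mapsto1-i$, a position one move from $1-n$ lies in $[2-n,-1]$ or is a lift of the marked point $1$. No such position is one move from $n$.

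(b) The second move takes place in the quadrilateral $(-1,0,1,x)$. Just before it, $(-1,0,x)$ is present and $(0,x)$ is the only arc at $0$. A loop would have two ends at that marked point, so $x$ is not a lift of $0$. Hence the first move flipped $(1,n)$, giving $x\in[2,n-1]$ and the triangle $(0,x,n)$. ∎

For $n\ge2$, consider two lists of $n-1$ arcs each:

$$A_n:\ (0,n),\ (1,n),\ (1,n-1),\ (2,n-1),\ \dots$$
$$B_n:\ (-1,1),\ (-1,2),\ (-2,2),\ (-2,3),\ \dots$$

Each list projects to a loop together with a zigzag triangulating the polygon that the loop cuts off. So each extends to a triangulation of $\Sigma_n$.

Call a flip sequence a *transfer* if, in some numbering, $A_n$ is present at its start and $B_n$ at its end. Let $d_n$ be the least length of a transfer. Then $D_g(n)\ge d_n$.

For $n\ge3$, contract $(0,1)$, call the merged point $0$, and number in the opposite direction. The old points $0,-1,-2,\dots$ become $0,1,2,\dots$, and the old points $1,2,3,\dots$ become $0,-1,-2,\dots$. After dropping the first arc of each list, $A_n$ becomes a translate of $A_{n-1}$ by a period, and $B_n$ becomes $B_{n-1}$. So **a transfer contracts to a transfer.**

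In a transfer the apex of $(0,1)$ goes from $n$ to $-1$. By Lemma 2(a), the contraction removes at least two flips. Hence

$$d_n\ge d_{n-1}+2\qquad(n\ge3). \tag{2}$$

For $n\ge5$, perform this operation three times. In the original numbering we contract $(0,1)$, then $(-1,0)$, then $(1,2)$. Let $t_1,t_2,t_3\ge2$ be the numbers of flips removed.

**Lemma 3.** *If $n\ge5$ and $t_1=t_2=2$, then $t_3\ge4$.*

*Proof.* Keep the original numbering, calling a merged point by any of its names. Index the contracted triangulations by the moments of the original sequence.

Let $a$ be the apex of $(0,1)$, let $b$ be the apex of $(-1,0)$ after one contraction, and let $c$ be the apex of $(1,2)$ after two. They make $t_1$, $t_2$ and $t_3$ moves. Lemma 2 applies to each in its own numbering. In the original numbering it says the following.

- The apex $a$ moves $n\to x\to-1$, with $x\in[2,n-1]$. The triangle $(0,x,n)$ is present at the first moment when $a=x$, and $(-1,0,x)$ at the last.
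- The apex $b$ moves $-n\to y\to2$, with $y\in[2-n,-2]$. After one contraction, $(-n,y,0)$ is present at the first moment $p$ when $b=y$, and $(y,0,2)$ at the last such moment $q$.
- The apex $c$ starts at $n$ and ends at $-2$. From $n$ it needs at least two moves to reach $y$, and at least three if $y=2-n$.

When $(-1,0,x)$ is present we have $b=x$. As $b$ takes only the values $-n,y,2$, this forces $x=2$.

So $(0,2,n)$ is present at some moment $s$, and $c=n$ at that moment. The translate $(2-n,0)$ of its side $(2,n)$ then confines $b$ to $[2-n,-2]$. Thus $b=y$ at moment $s$, and $p\le s\le q$. At moment $q$, the triangle $(y,0,2)$ gives $c=y$.

If $y=2-n$, then $c$ has made at least three moves by moment $q$. It must move again, because $2-n\ne-2$.

If $y>2-n$, then at moment $p$ the translate $(0,y+n)$ of $(-n,y)$ confines $c$ to $[3,y+n]\subseteq[3,n-2]$. So $c$ has left $n$ and returned to it by moment $s$. It needs two more moves to reach $y$. ∎

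*Proof of Theorem 1(a).* For $n\ge5$, Lemma 3 shows that $t_1\ge3$, or $t_1+t_2\ge5$, or $t_1+t_2+t_3\ge8$. Therefore

$$d_n\ge\min\{d_{n-1}+3,\ d_{n-2}+5,\ d_{n-3}+8\}.$$

By (2), $d_3\ge d_2+2$ and $d_4\ge d_2+4$. Induction from $n=2,3,4$ gives

$$d_n\ge \frac{5n}{2}+d_2-6\qquad(n\ge2). \tag{3}$$

In a transfer on $\Sigma_2$, all $6g-1$ arcs are loops at $0$ at the start, and all are loops at $1$ at the end. Every initial arc must be flipped, so $d_2\ge6g-1$. ∎

## 4. The upper bound in any genus

Part (b) is trivial for $n=1$, so let $n\ge2$. Number the marked points $v=0,1,\dots,n-1$. A triangulation is a *star* if every arc has an end at $v$.

In a star, walk just inside the boundary from the edge $(0,1)$ to the edge $(n-1,n)$. The walk crosses each arc that is not a loop exactly once. It visits each triangle that has a corner other than $v$ exactly once. These triangles are of two kinds:

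- triangles joining $v$ to an edge that does not contain $v$;
- *hands*, which have two corners at $v$, joined by a loop, and a third corner elsewhere, called the *position* of the hand.

Glued in the order of the walk, they form a polygon, the *strip*. Its sides are the $n$ edges in order, followed by the loops of the hands.

*Proof of Theorem 1(b).* Let $T,T'$ be triangulations. In each, choose a spanning tree of the dual graph and cut along the remaining $2g$ arcs. This gives two polygons.

The cut arcs of $T$ and $T'$ have at most $8g$ endpoints altogether. So some boundary path of $\ell\ge n/(8g)$ edges has none of these endpoints in its interior. Number it $v=0,1,\dots,\ell$. Its edges are consecutive sides of both polygons. Apply the following two steps to each triangulation.

1. Fan the polygon from the corner where this path starts. Each cut arc with no end at $v$ now lies between two triangles whose opposite corners are at $v$. These pairs of triangles are disjoint for different arcs. Flip each such arc into a loop at $v$. We have reached a star in at most $n+6g-3$ flips.

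2. Fan the strip of this star from the same corner. It has at most $n+4g-3$ diagonals, and these already include $(0,j)$ for $2\le j<\ell$. So this takes at most $n+4g-1-\ell$ flips.

Both results contain the boundary-parallel arcs $(0,2),\dots,(0,n)$. They therefore differ only in the copy of $\Sigma_1$ behind the last arc. Hence

$$\operatorname{dist}(T,T')\le2(2n-\ell+10g-4)+D_g(1)\le\Big(4-\frac1{4g}\Big)n+20g+D_g(1).\qquad∎$$

## 5. The torus

Let $g=1$. Every triangulation has a *hub*: a triangle bounded by three arcs, such that cutting it out leaves a single polygon.

To see this, note that the dual graph is connected, has cycle rank two, and has degrees at most three. Repeatedly removing leaves gives a subdivided theta graph or a subdivided dumbbell. The surface is an orientable thickening of this graph. A thickened dumbbell is planar, so the graph is a theta graph. Deleting one of its two branch vertices from the dual graph leaves a tree, and that vertex is a hub.

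We will add one auxiliary marked point, so consider $\Sigma_{n+1}$ with points $v=0,1,\dots,n$. For $1\le x_1\le x_2\le x_3\le n$, let $S(x)$ be the star made of a strip with exactly three hands, at positions $x_1,x_2,x_3$, and one more triangle glued to their loops $\alpha,\beta,\gamma$.

Write triangles as cyclic words in their sides, using the orientation in which the boundary of the strip reads $\alpha,\beta,\gamma$. The extra triangle must be $\alpha\beta\gamma$, because $\gamma\beta\alpha$ would produce a disc. So $x$ determines $S(x)$ up to homeomorphism.

**Lemma 4.** *For an edge $e=(i,i+1)$ with $1\le i<n$, let $h(e)$ count the indices $j$ such that $e$ lies between $x_j$ and $y_j$. Let $w$ be the number of these edges with $h(e)>0$. Then*

$$\operatorname{dist}(S(x),S(y))\le\min\Big\{\sum_e h(e),\ w+4\Big\}.$$

*Proof.* If a hand is next to the triangle on $e$ in the strip, flipping the arc between them carries the hand across $e$.

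First move the hands with $x_j<y_j$, treating the edges from left to right. When an edge is reached, the hands that must cross it stand immediately before its triangle in the strip. Then move the hands with $x_j>y_j$ in the same way, from right to left. Carrying the hands one at a time costs $\sum_e h(e)$ flips.

Flipping the arc between two adjacent hands *ties* them: they become a single hand, with a new triangle behind its loop. The reverse flip unties them. All three hands can be tied in two orders. Behind the final loop $\lambda$, these leave the triangles

$$\{\alpha\beta\gamma,\ \alpha\beta\delta,\ \delta\gamma\lambda\}\qquad\text{or}\qquad\{\alpha\beta\gamma,\ \beta\gamma\delta,\ \alpha\delta\lambda\}.$$

The substitution $\alpha\to\beta\to\gamma\to\delta\to\alpha$ carries the first set to the second. So both orders give the same vertex of the modular flip-graph, and either tie can be undone first.

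Now keep hands $j$ and $j+1$ tied exactly while they cross the edges that both must cross. Those edges form an interval, which both hands cross in the same direction. So each of the two ties is made and undone at most once, and each of the $w$ edges is crossed with one flip. ∎

*Proof of Theorem 1(c).* Let $T,T'$ be triangulations of $\Sigma_n$ with hubs $H,H'$.

**Placing the auxiliary point.** Define an integer function $f$ on the edges, up to an additive constant, as follows. On passing a marked point in the positive direction, add the number of corners of $H$ there and subtract the number of corners of $H'$. This is consistent around the boundary, and any two values differ by at most $3$. So a most frequent value is taken on $m\ge n/4$ edges.

Since $f$ changes only at corners of hubs, one of these $m$ edges, say $e_0$, ends at such a corner $u$. By symmetry, assume $u$ is a corner of $H$.

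Insert a point $v$ in $e_0$. In both triangulations, join $v$ to the opposite corner of the triangle on $e_0$. Number the points $v=0$, $u=1$, and so on up to $n$. Contracting $(0,1)$ undoes the insertion. Let $x$ and $y$ list the corners of $H$ and $H'$ in nondecreasing order.

**Reaching $S(x)$ and $S(y)$.** The polygon outside $H$ has $n+1$ diagonals, one of them at $v$. Fan it from $v$ in $n$ flips. The hub and the three fan triangles on its sides form a hexagon $p_1\dots p_6$, with $H=p_1p_3p_5$ and the other three corners at $v$. Some sides of this hexagon may be glued together, which does not affect flips inside it. Perform the four flips

$$p_3p_5\to p_1p_4,\qquad p_1p_3\to p_2p_4,\qquad p_1p_5\to p_4p_6,\qquad p_1p_4\to p_2p_6.$$

The result is $S(x)$, reached in $n+4$ flips. Two of the last four flips have $p_1p_2$ as a side of their quadrilateral, and we may label the hexagon so that $p_1p_2$ is any chosen side. In the same way, $T'$ leads to $S(y)$ in $n+4$ flips.

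**Joining $S(x)$ to $S(y)$.** In Lemma 4 we have $h(e)=|f(e)-f(e_0)|$, so $w=n-m\le3n/4$. If $m\ge2$, then $w+4\le n+2$. If $m=1$, then $f$ is injective and its values differ by at most $3$, so $\sum_e h(e)\le(n-1)+0+1+2=n+2$. In both cases

$$\operatorname{dist}(S(x),S(y))\le M:=\min\{3n/4+4,\ n+2\}.$$

**Removing the auxiliary point.** We now have a path of length at most $2n+8+M$. We claim that it can be chosen so that at least three of its flips touch $(0,1)$.

Since $u$ is a corner of $H$, the edge $(0,1)$ is a side of the hexagon around $H$. Taking it as $p_1p_2$ gives two such flips. If $u$ is also a corner of $H'$, the other hexagon gives two more. Otherwise, the triangle on $(0,1)$ is a hand in $S(x)$ but not in $S(y)$, so a flip between them touches $(0,1)$.

Contracting $(0,1)$ gives

$$\operatorname{dist}(T,T')\le2n+5+M=\min\{11n/4+9,\ 3n+7\}.\qquad∎$$

## 6. Two remarks

Neither remark is needed for Theorem 1.

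**The additional term $D_g(1)$.** The same argument gives

$$D_g(n)\ge\lceil5n/2\rceil-2+D_g(1)\qquad(n\ge2).$$

Fix triangulations $X,Y$ of $\Sigma_1$ at distance $D_g(1)$. Admit only transfers that have $X$ behind the initial loop and $Y$ behind the final loop, up to homeomorphism. Contraction preserves this condition, so (3) still holds. It remains to show that now $d_2\ge D_g(1)+4$.

On $\Sigma_2$, the first flip that touches an edge flips the initial loop and moves both apexes. Afterwards the marked point $1$ has two corners, one in the triangle on each edge. These two triangles share only the arc at $1$, since otherwise they would form the whole surface.

So the next flip that touches an edge moves the apex of that edge to a lift of $0$. By the proof of Lemma 2, the final position of this apex and all positions one move from it are lifts of $1$. The edge is therefore touched at least four times. Contracting it leaves a path from $X$ to $Y$, as required.

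**The case $n=4$.** Two flips from $A_4$, or from $B_4$, produce the arcs $(0,2)$ and $(2,4)$ while keeping the loop. These arcs bound a copy of $\Sigma_2$. Hence $d_4\le d_2+4$, whether or not $X$ and $Y$ are prescribed.

Together with (2), this shows that the recurrence $d_n\ge\min\{d_{n-1}+3,\ d_{n-2}+5\}$, stated for all $n>2$ in the arXiv version of [5], fails at $n=4$. This is why our induction treats $n=4$ as a base case. The bounds (1) remain true, by Theorem 1.
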